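\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RS}{\mathbb{CP}^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Div}{\operatorname{div}}

\title[A Poincar\'e--Bendixson theorem for parabolic germs]{A Poincar\'e--Bendixson theorem for germs of $\C^2$ tangent to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
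An orbit of a holomorphic germ of $\C^2$ tangent to the identity may converge to the fixed point without having a tangent direction. We classify the orbits that converge steadily, meaning that their norm never climbs back by more than a bounded factor. If the leading term of the germ has an isolated zero, such an orbit either has a tangent, or spirals along an attracting closed geodesic of an affine structure on the sphere of directions, or drifts along a band of periodic geodesics. For orbits converging at the Leau--Fatou speed, the classification holds for every germ. Conversely, each attracting closed geodesic yields an open basin of spiralling orbits, whatever the higher order terms. For a generic germ, a convergent orbit has a tangent if and only if it is steady.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a holomorphic germ of $(\C^2,0)$, tangent to the identity and distinct from it. We write
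\[ f(z)=z+Q(z)+O(|z|^{\nu+2}), \]
where $Q\neq0$ is a homogeneous polynomial map of degree $\nu+1\geq 2$. We fix a small open ball $B$ centered at $0$ on which $f$ is defined and injective. By a \emph{convergent orbit} we mean a sequence $z_{n+1}=f(z_n)$ in $B\smallsetminus\{0\}$ that tends to $0$.

In one variable, the Leau--Fatou theorem shows that $n^{1/\nu}z_n$ has a non-zero limit for every convergent orbit. In two variables, \'Ecalle \cite{E} and Hakim \cite{H1,H2} built a theory of the orbits whose direction $[z_n]\in\RS$ has a limit, and Rivi \cite{Ri} discovered that there are others. It is a long-standing problem to describe these other orbits, and to decide how far they are governed by the vector field $Q$; see \cite{A2}, the introduction of \cite{AT}, and the questions in \cite{Re}.

We solve this problem for the orbits that converge at the one-dimensional speed, with no hypothesis on $f$. When $Q$ has an isolated zero, we also classify all orbits whose norm decreases up to a bounded factor. We make no claim about the remaining convergent orbits.

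\subsection{Notes on terminology}

A convergent orbit is
\begin{itemize}
\item \emph{tangential} if $[z_n]$ converges in $\RS$;
\item \emph{fast} if $|z_n|=O(n^{-1/\nu})$;
\item \emph{steady} if there is $C$ such that $|z_m|\leq C|z_n|$ whenever $m\geq n$.
\end{itemize}
These notions do not depend on coordinates. As $|z_{n+1}|^{-\nu}-|z_n|^{-\nu}$ is bounded, every convergent orbit satisfies
\begin{equation}\label{eq:lower}
|z_n|\geq c\,n^{-1/\nu}\qquad(n\geq1)
\end{equation}
for some $c>0$. In particular, fast orbits are steady.

We put $H(z)=\det(z,Q(z))$. The lines through $0$ contained in $\{H=0\}$ are the \emph{characteristic lines}. We call $Q$ \emph{non-degenerate} if it vanishes only at $0$. Along with $Q$ we use the rescaled vector field
\[ Y(z)=\frac z\nu+Q(z). \]
A \emph{trajectory} of a vector field has real time, while a \emph{solution} has complex time. Periodic trajectories are non-constant by convention, and their period is the least one. The local flow of $Q$ is denoted by $\varphi^t$.

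\subsection{Classification of steady orbits}

\begin{thm}\label{thm:fast}
For an arbitrary germ $f$, each fast orbit satisfies exactly one of the following.
\begin{itemize}
\item[(i)] \textbf{Tangential type}: $n^{1/\nu}z_n$ converges to a point $\zeta\neq0$ such that $Q(\zeta)=-\zeta/\nu$.
\item[(ii)] \textbf{Dilation type}: there is a periodic trajectory $w$ of $Y$ such that
\[ n^{1/\nu}z_n-w(\log n)\longrightarrow0. \]
\end{itemize}
\end{thm}

\begin{thm}\label{thm:steady}
If $Q$ is non-degenerate, each steady orbit that is not fast is of the following type.
\begin{itemize}
\item[(iii)] \textbf{Translation type}: there are a compact interval $J$, possibly a point, and a non-constant $1$-periodic solution $z$ of $Q$, such that the accumulation set of $z_n/|z_n|$ is
\[ \{z(\xi)/|z(\xi)|\,;\ \Im\xi\in J\}. \]
Moreover $|z_n|\geq c\,n^{-1/(\nu+1)}$ for some $c>0$.
\end{itemize}
\end{thm}

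The proofs are in Sections~\ref{sub:pfFast} and~\ref{sub:pfSteady}. Orbits of types (ii) and (iii) are not tangential. The names come from the affine structure that $Q$ induces on $\RS$: the directions $[z_n]$ accumulate on a closed geodesic of a dilation cylinder in case (ii), and on closed geodesics of a translation cylinder in case (iii). These geodesics may cross themselves.

For most germs, only the first type occurs. The directors in the next statement are defined in Section~\ref{sub:genDil}.

\begin{thm}\label{thm:generic}
Assume that $Q$ is non-degenerate, has $\nu+2$ distinct characteristic lines, and that their directors $\delta_j$ make the numbers $\Re(1/\delta_j)$ linearly independent over $\mathbb Q$. This holds for almost every $Q$.

Then there is a countable set of non-constant complex polynomials, each in finitely many Taylor coefficients of $f$ of degree at least $\nu+2$, with the following property. If none of them takes a real value at $f$, then for every convergent orbit of $f$,
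\[ \text{steady}\iff\text{fast}\iff\text{tangential}. \]
\end{thm}

This is shown in Section~\ref{sec:generic}.

\subsection{Spiral basins}

A periodic trajectory $w$ of $Y$, of period $L$, extends holomorphically to a maximal open horizontal strip $\Sigma\subset\C$. We will see that $w$ is injective on the annulus $A=\Sigma/L\Z$.

\begin{defn}
The annulus $A$, identified with its image in $\C^2$, is a \emph{ring} of $Q$. Its \emph{basin} $\Omega_A$ is the set of points $z$ whose orbit stays in $B$ and satisfies
\[ n^{1/\nu}f^n(z)-w(\log n+\theta)\longrightarrow0 \]
for some $\theta=\theta(z)\in A$.
\end{defn}

Rings depend only on $Q$, and distinct rings have disjoint basins. These basins contain all the orbits of dilation type.

\begin{thm}\label{thm:basin}
For every germ $f$ and every ring $A$ of $Q$, the basin $\Omega_A$ is open and non-empty. There is a function $\psi$ such that $(\psi,\theta):\Omega_A\to\C\times A$ is holomorphic, injective, and satisfies
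\[ \psi\circ f=\psi+1,\qquad \theta\circ f=\theta. \]
For every compact set $K\subset\C\times A$, its image contains $K+(n,0)$ for all large $n$.
\end{thm}

We prove this in Section~\ref{sec:basins}. Thus the orbits of dilation type of $f$ and those of $\varphi^1$ have the same holomorphic model. In contrast with the petals of \'Ecalle and Hakim, these basins need not be finite in number.

\begin{cor}\label{cor:infinite}
There is a non-degenerate quadratic map $Q$ such that every germ $z+Q(z)+O(|z|^3)$ has infinitely many pairwise disjoint open basins of dilation type.
\end{cor}

\subsection{Relations with other works}

\subsubsection{Flower theorems}
The invariant curves and domains of \cite{E,H1,H2,A1} consist of tangential orbits. L\'opez-Hernanz and Rosas \cite{LR} prove a flower theorem for the reduced germs that arise after resolution of singularities, which have a curve of fixed points. The orbits of types (ii) and (iii) instead follow global loops of the exceptional divisor.

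\subsubsection{Spiralling orbits}
Rivi's phenomenon is explained in \cite{AT} by a characteristic line with purely imaginary residue. Spiral domains attached to such lines are studied by Astorg and Boc Thaler \cite{ABT} and by Boc Thaler \cite{BT}. Theorem~\ref{thm:basin} requires no special line. Buff and Raissy \cite{BR} construct spiralling domains along periodic trajectories of $Q$, for particular higher order terms. These works produce non-tangential orbits, whereas Theorems~\ref{thm:fast} and~\ref{thm:steady} go in the opposite direction.

\subsubsection{Homogeneous vector fields}
The affine structure attached to $Q$ is due to Abate--Tovena \cite{AT} and Guillot--Rebelo \cite{GR}. The Poincar\'e--Bendixson theorem of \cite{AT} concerns the vector field, and does not determine the limit set of a geodesic with infinitely many self-crossings. Kachkachi \cite{K} describes all the trajectories of one quadratic vector field. Corollary~\ref{cor:infinite} relies on his example.

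\subsubsection{Immersed sectors and strips}
Buff, Ch\'eritat and Tahar \cite[Sections 5.5--5.7]{BCT} classify affine immersions of half-planes and sectors by means of the affine maps that record their lack of injectivity. We use this technique in Section~\ref{sec:returns}. Proposition~\ref{prop:Y} is a version of their result on sectors, reproved in the form that we need. The argument with tilted lines in Proposition~\ref{prop:Q} comes from the work of Galperin, Kr\"uger and Troubetzkoy on billiards \cite{GKT}.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:background} collects elementary facts on $Q$ and $Y$.
\item Section~\ref{sec:returns} shows that bounded recurrent behavior of these vector fields is periodic.
\item Sections~\ref{sec:fast} and~\ref{sec:basins} treat fast orbits and their basins.
\item Section~\ref{sec:steady} treats the other steady orbits.
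\item Section~\ref{sec:generic} deals with generic germs, and Section~\ref{sec:examples} gives examples.
\end{itemize}

\section{Background on homogeneous vector fields}\label{sec:background}

\subsection{The two vector fields}\label{sub:two}

A direct computation shows that $w(\sigma)$ is a solution of $Y$ if and only if
\begin{equation}\label{eq:QY}
z(T)=T^{-1/\nu}w(\log T)
\end{equation}
is a solution of $Q$. Euler's identity gives $Q\cdot H=(\Div Q)H$, hence
\begin{equation}\label{eq:H}
Y\cdot H=(1+\Div Y)\,H.
\end{equation}
So along a solution of either field, $H$ vanishes identically or nowhere.

The origin is a source of $Y$. Any other zero $\zeta$ of $Y$ lies on a characteristic line and satisfies $DY(\zeta)\zeta=-\zeta$. The eigenvalues of $DY(\zeta)$ are therefore
\begin{equation}\label{eq:eigen}
-1\quad\text{and}\quad \lambda=1+\Div Y(\zeta).
\end{equation}

On a characteristic line with linear coordinate $x$, we have $Q=cx^{\nu+1}\partial_x$. Put $p=x^{-\nu}$. Then $p'=-\nu c$ along $Q$ and $p'=-p-\nu c$ along $Y$. This proves the next lemma.

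\begin{lem}\label{lem:line}
Let $K$ be a compact subset of a characteristic line, with $0\notin K$. A trajectory of $Y$ that stays in $K$ for all real times is one of the finitely many zeros of $Y$ on the line. If $Q$ is non-degenerate, no trajectory of $Q$ stays in $K$ for all real times.
\end{lem}

\subsection{The affine structure}\label{sub:affine}

If $z$ is a solution of $Q$, so is $T\mapsto\rho\,z(\rho^\nu T+t)$, for $\rho\in\C^*$ and $t\in\C$.

\begin{lem}\label{lem:close}
Let $H(\zeta)\neq0$. If $z_1,z_2$ are solutions of $Q$ with $z_1(0)$ and $z_2(0)$ close to $\zeta$, then
\[ z_2(T)=\rho\,z_1(\rho^\nu T+t) \]
on a fixed disk about $0$, where $(t,\rho)\to(0,1)$ as $z_1(0),z_2(0)\to\zeta$.
\end{lem}

\begin{proof}
The map $(t,\rho)\mapsto\rho\,\varphi^t(\zeta)$ has Jacobian $-H(\zeta)$ at $(0,1)$. The implicit function theorem gives the identity at $T=0$, and both sides are solutions of $Q$.
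\end{proof}

Where $H\neq0$, the map $T\mapsto[z(T)]$ is a local biholomorphism to $\RS$. By Lemma~\ref{lem:close}, its local inverses form an affine atlas. The geodesics of this atlas are the projections of the trajectories of $Q$.

A periodic trajectory of $Q$ projects to a periodic geodesic. If $w$ is a trajectory of $Y$ of period $L$, then \eqref{eq:QY} satisfies $z(e^LT)=e^{-L/\nu}z(T)$. It projects to a closed geodesic whose speed has decreased when it returns. We call such a geodesic \emph{attracting}.

Conversely, following an attracting closed geodesic $\nu$ times gives a trajectory of $Q$ with $z(t)=\rho\,z(0)$, where $t>0$ and $0<\rho<1$. Put $T_0=-t\rho^\nu/(1-\rho^\nu)$. Then $e^{\sigma/\nu}z(T_0+e^\sigma)$ is a periodic trajectory of $Y$.

\subsection{Periodic trajectories}

\begin{lem}\label{lem:periodic}
Let $z$ be a trajectory of $Q$ or $Y$ of period $L$, extended to its maximal open horizontal strip $\Sigma$. Then $z$ is injective on $\Sigma/L\Z$. If the field is $Q$ and is non-degenerate, then $z$ is unbounded on each of the two components of $\Sigma\smallsetminus\R$.
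\end{lem}

\begin{proof}
If $z(\xi)=z(\xi')$, then $\xi'-\xi$ is a period of $z$, and by maximality it preserves $\Sigma$. It is real, since otherwise $z$ would be entire and doubly periodic. So it belongs to $L\Z$.

Suppose that a periodic solution of $Q$ is bounded on a component of $\Sigma\smallsetminus\R$. Solutions with bounded initial values exist on disks of a uniform radius, so this component is a half-plane. Hence $z$ is a holomorphic function of $q=e^{\pm2\pi i\xi/L}$ near $q=0$. Its value at $q=0$ is a zero of $Q$, that is, the origin. If $z$ vanishes there to order $k$, then so does $dz/d\xi$, whereas $Q(z)=O(q^{2k})$. This is absurd.
\end{proof}

\section{Close returns of bounded trajectories}\label{sec:returns}

\subsection{Immersed sectors}

\begin{prop}\label{prop:Y}
Let $w:[0,+\infty)\to\{H\neq0\}$ be a bounded trajectory of $Y$. Either $w$ converges to a zero $\zeta\neq0$ of $Y$, or there is a periodic trajectory $u$ of $Y$ such that $w(s)-u(s)\to0$.
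\end{prop}

\begin{proof}
The $\omega$-limit set of $w$ is compact, connected and invariant, and it avoids the source $0$. If it lies in $\{H=0\}$, which is here a finite union of lines, Lemma~\ref{lem:line} gives the first alternative. Assume then that it contains a point $\zeta$ with $H(\zeta)\neq0$.

Flowing in imaginary time extends $w$ to a bounded solution on a half-strip $\{\Re\sigma>0,\ |\Im\sigma|<\eta\}$, with $\eta<1$. Formula \eqref{eq:QY} defines a solution $z$ of $Q$ on the sector $\{|T|>1,\ |\arg T|<\eta\}$.

Choose a large $s$ and $s'\geq s+1$ with $w(s)$ and $w(s')$ very close to $\zeta$. Apply Lemma~\ref{lem:close} to the solutions $e^{s/\nu}z(e^s(1+T))$ and $e^{s'/\nu}z(e^{s'}(1+T))$. On a disk about $e^s$ of radius proportional to $e^s$, we obtain
\[ z\circ\alpha=e^{-L/\nu}z,\qquad L=s'-s-\nu\log\rho, \]
where $\alpha$ is the affine map with $\alpha^{-1}(T)=e^{-L}T+e^s(1+t-\rho^\nu)$. Let $T_0$ be the fixed point of $\alpha$. Since $(t,\rho)$ is close to $(0,1)$, the numbers $|T_0|e^{-s}$ and $|\Im L|$ are as small as we wish. Therefore
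\[ u(\sigma)=e^{\sigma/\nu}z(T_0+e^\sigma) \]
is a bounded solution of $Y$ on $\Pi=\{\Re\sigma>s-1,\ |\Im\sigma|<\eta/2\}$. It satisfies $u(\sigma+L)=u(\sigma)$ near $s$, hence whenever $\sigma$ and $\sigma+L$ belong to $\Pi$. Also $u(x)-w(x)\to0$ as $x\to+\infty$ in $\R$.

Suppose that $L\notin\R$. As $\Pi$ is convex, $u$ extends to an $L$-periodic map on $\Pi+L\Z$. This set contains the half-plane $\{x+rL\,;\ x>s,\ r\in\R\}$, whose quotient by $L\Z$ is a punctured disk. The bounded map $u$ has a limit at the puncture, so $w(x)$ converges as $x\to+\infty$. Its limit is $\zeta$, which must then be a zero of $Y$. This contradicts $H(\zeta)\neq0$.

Thus $L$ is real. The trajectory $u$ is not constant, for the same reason.
\end{proof}

\subsection{Immersed strips}

\begin{prop}\label{prop:Q}
If $Q$ is non-degenerate, every non-empty compact subset of $\C^2\smallsetminus\{0\}$ invariant under the real flow of $Q$ contains a periodic trajectory.
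\end{prop}

\begin{proof}
Take a minimal subset $K$, a point $\zeta\in K$, and the trajectory $z$ with $z(0)=\zeta$. Lemma~\ref{lem:line} gives $H(\zeta)\neq0$. Let $M$ be the maximum of the norm on $K$.

Let $\Sigma$ be the largest open horizontal strip to which $z$ extends holomorphically while remaining bounded on every compact range of heights. The map $z$ is unbounded on $\Sigma$. Otherwise we would have $\Sigma=\C$, and $z$ would be constant although $Q(\zeta)\neq0$. Choose a closed disk $\Delta\subset\Sigma$ on which $|z|>3M$.

By minimality, the real times $s$ at which $z(s)$ lies in a given neighborhood of $\zeta$ have bounded gaps. By continuous dependence on initial values, there is thus a set $E\subset\R$ with bounded gaps such that
\begin{equation}\label{eq:disks}
|z|>2M\quad\text{on }\Delta+E.
\end{equation}

Choose $s_k\geq1$ with $z(s_k)\to\zeta$. Lemma~\ref{lem:close} gives $(t_k,\rho_k)\to(0,1)$ such that
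\begin{equation}\label{eq:return}
z=\rho_k\,z\circ\alpha_k,\qquad \alpha_k(T)=\rho_k^\nu(T-s_k)+t_k.
\end{equation}
This holds near $s_k$, hence on the convex set $\Sigma\cap\alpha_k^{-1}(\Sigma)$. For large $k$ it follows that $|z|<2M$ on $\alpha_k(\R)\cap\Sigma$. But a line of sufficiently small non-zero slope meets $\Delta+E$. By \eqref{eq:disks}, the line $\alpha_k(\R)$ is horizontal for large $k$, so $\rho_k$ is real and positive. Relation \eqref{eq:return} then extends $z$ to the horizontal strips $\alpha_k^{\pm1}(\Sigma)$, and maximality gives $\alpha_k(\Sigma)=\Sigma$.

If $\rho_k=1$ for some large $k$, then $\alpha_k$ is a non-trivial translation preserving $z$. Otherwise the fixed points of the $\alpha_k$ tend to infinity, so two of these maps do not commute. Their commutator is a non-trivial translation, and it preserves $z$ by \eqref{eq:return}. In both cases $z$ has a non-zero period. This period is real, because $z$ is unbounded on $\Sigma$ but bounded on compact ranges of heights.
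\end{proof}

The next lemma says that a trajectory can only leave a cylinder of periodic trajectories at a small angle if its norm becomes large. For a periodic trajectory $z$ of a non-degenerate $Q$, the map $(\xi,\rho)\mapsto\rho\,z(\xi)$ is a local biholomorphism, since $H\circ z$ does not vanish.

\begin{lem}\label{lem:burst}
Let $Q$ be non-degenerate, $z$ a periodic trajectory of $Q$, and $C>0$. If $(\xi,\rho)$ is close enough to $(0,1)$ and the forward trajectory of $\rho\,z(\xi)$ is bounded by $C$, then $\rho$ is real. In particular, this trajectory is periodic.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:periodic}, each component of $\Sigma\smallsetminus\R$ contains a periodic row of disks on which $|z|>2C$. The trajectory in question is $t\mapsto\rho\,z(\xi+\rho^\nu t)$. If $(\xi,\rho)$ is close to $(0,1)$ and $\rho$ is not real, the half-line $\xi+\rho^\nu\R_+$ has a small non-zero slope. It meets one of the disks before leaving $\Sigma$, and there the norm of the trajectory exceeds $C$.
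\end{proof}

\section{Classification of fast orbits}\label{sec:fast}

Throughout this section and the next, $\gamma=1/(2\nu)$.

\subsection{Coordinates along a solution}

Let $w$ be a bounded solution of $Y$ on an open set $\Pi\subset\C$. For $\Re\tau>0$ and $\sigma\in\Pi$, put
\[ \Phi(\tau,\sigma)=\tau^{-1/\nu}w(\sigma). \]
By \eqref{eq:QY}, the flow of $Q$ translates $\tau$ and preserves $\sigma-\log\tau$.

\begin{lem}\label{lem:lift}
Let $\varepsilon>0$ and let $R$ be large. On the set where
\[ \Re\tau>0,\qquad |\tau|>R,\qquad \operatorname{dist}(\sigma,\C\smallsetminus\Pi)>\varepsilon,\qquad |H(w(\sigma))|>|\tau|^{-\gamma}, \]
there is a holomorphic map $F:(\tau,\sigma)\mapsto(\tau',\sigma')$ such that $f\circ\Phi=\Phi\circ F$ and
\begin{equation}\label{eq:F}
\tau'=\tau+1+O(|\tau|^{-\gamma}),\qquad \sigma'-\log\tau'=\sigma-\log\tau+O(|\tau|^{-1-\gamma}).
\end{equation}
\end{lem}

\begin{proof}
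Put $\tau_1=\tau+1$, $\sigma_1=\sigma+\log(\tau_1/\tau)$ and $G(p,q)=e^{-p/\nu}w(\sigma_1+q)$. Since $f(z)-\varphi^1(z)=O(|z|^{\nu+2})$, we have
\[ \tau_1^{1/\nu}f(\Phi(\tau,\sigma))=G(0,0)+O(|\tau|^{-1-2\gamma}). \]
The map $G$ is uniformly bounded on a bidisk of fixed radius. Its Jacobian at the origin is $-H(w(\sigma_1))/\nu$, which by \eqref{eq:H} has modulus at least $|\tau|^{-\gamma}/(2\nu)$ for large $R$. By the inverse function theorem, $G$ has an inverse branch on a ball of radius $c|\tau|^{-2\gamma}$ about $G(0,0)$, with Lipschitz constant $O(|\tau|^\gamma)$.

So the left-hand side above equals $G(p,q)$, where $(p,q)=O(|\tau|^{-1-\gamma})$ depends holomorphically on $(\tau,\sigma)$. Take $\tau'=\tau_1e^p$ and $\sigma'=\sigma_1+q$.
\end{proof}

\begin{lem}\label{lem:trap}
Let $w:[0,+\infty)\to\{H\neq0\}$ be a bounded trajectory of $Y$ with $\log|H(w(s))|=o(s)$. Let $(z_n)$ be a convergent orbit such that $w(0)$ is an accumulation point of $n^{1/\nu}z_n$. Then
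\[ n^{1/\nu}z_n-\tilde w(\log n)\longrightarrow0 \]
for some trajectory $\tilde w$ of $Y$ in $\{H\neq0\}$ that is defined and bounded for large times.
\end{lem}

\begin{proof}
Extend $w$ to a bounded solution on $\Pi=\{\Re\sigma>-\eta,\ |\Im\sigma|<\eta\}$, with $\eta<1$. By \eqref{eq:H}, the derivative of $\log H\circ w$ is bounded. Hence
\begin{equation}\label{eq:Hlow}
|H(w(\sigma))|\geq c\,e^{-\gamma\Re\sigma}\quad\text{on }\Pi.
\end{equation}
The map $\Phi$ is a local biholomorphism at $(1,0)$. So for suitable arbitrarily large $N$ we can write $z_N=\Phi(\tau_0,\sigma_0)$, with $\tau_0/N$ close to $1$, $|\arg\tau_0|<\eta/4$ and $|\sigma_0|<\eta/4$.

We claim that all iterates $(\tau_m,\sigma_m)=F^m(\tau_0,\sigma_0)$ are defined, where $F$ is given by Lemma~\ref{lem:lift} with $\varepsilon=\eta/4$. As long as they are, \eqref{eq:F} gives by induction
\[ \tau_m=\tau_0+m\bigl(1+O(N^{-\gamma})\bigr),\qquad |\tau_m|\geq\max\Bigl(|\tau_0|,\frac{|\tau_0|+m}{2}\Bigr), \]
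and then, by summing the errors,
\[ \sigma_m=\sigma_0+\log(\tau_m/\tau_0)+O(N^{-\gamma}). \]
For large $N$ this yields $\Re\sigma_m>-\eta/2$ and $|\Im\sigma_m|<3\eta/4$. Together with \eqref{eq:Hlow}, it also yields
\[ |H(w(\sigma_m))|\geq c'\,|\tau_0|^\gamma|\tau_m|^{-\gamma}>|\tau_m|^{-\gamma}. \]
Thus $F$ is defined at $(\tau_m,\sigma_m)$, which proves the claim.

By \eqref{eq:F}, we have $\tau_m/m\to1$, and $\sigma_m-\log\tau_m$ has a limit $\theta$ with $|\Im\theta|\leq3\eta/4$. Since $z_{N+m}=\tau_m^{-1/\nu}w(\sigma_m)$, we may take $\tilde w(s)=w(s+\theta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fast}}\label{sub:pfFast}

Put $x_n=n^{1/\nu}z_n$. By hypothesis and by \eqref{eq:lower}, this sequence stays in a compact subset of $\C^2\smallsetminus\{0\}$. It satisfies
\begin{equation}\label{eq:euler}
x_{n+1}-x_n=\tfrac1n\bigl(Y(x_n)+o(1)\bigr).
\end{equation}
Its accumulation set $\Lambda$ is connected, because the steps tend to $0$. It is also a union of trajectories of $Y$ defined for all real times. This is a standard property of Euler schemes, see \cite{Be}: interpolate $x_n$ linearly as a function of $\log n$, and apply the Arzel\`a--Ascoli theorem to the translates of the resulting path.

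\smallskip\noindent\textit{Case 1: $\Lambda\subset\{H=0\}$.}
If $H\not\equiv0$, then $\Lambda$ lies in finitely many characteristic lines. If $H\equiv0$, the distance from $[z_n]$ to $[z_{n+1}]$ is $O(|z_n|^{\nu+1})$, which is summable, so $\Lambda$ lies in one line. Either way, Lemma~\ref{lem:line} and connectedness show that $\Lambda$ is a single zero of $Y$. This is type (i).

\smallskip\noindent\textit{Case 2: $\Lambda$ contains a trajectory $w$ with $H\circ w\neq0$.}
Apply Proposition~\ref{prop:Y} to $w$. If $w$ converges to a zero $\zeta$ of $Y$, then \eqref{eq:H} and \eqref{eq:eigen} give
\[ \tfrac1s\log|H(w(s))|\longrightarrow\Re\lambda, \]
and $\Re\lambda\leq0$ because $w$ is bounded.

Suppose that $\Re\lambda<0$, so that $\zeta$ is a sink. For an adapted Hermitian norm and $x_n$ near $\zeta$, \eqref{eq:euler} gives
\[ \|x_{n+1}-\zeta\|\leq(1-c/n)\|x_n-\zeta\|+o(1/n). \]
As $\zeta\in\Lambda$, it follows that $x_n\to\zeta$.

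In the remaining situations, either $\Re\lambda=0$, or $w$ is asymptotic to a periodic trajectory, which avoids $\{H=0\}$ by Lemma~\ref{lem:line}. In both, $\log|H(w(s))|=o(s)$. Lemma~\ref{lem:trap} provides a trajectory $\tilde w$ with $x_n-\tilde w(\log n)\to0$. Proposition~\ref{prop:Y}, applied now to $\tilde w$, shows that the orbit is of type (i) or (ii). The two types clearly exclude each other. \qed

\section{Structure of spiral basins}\label{sec:basins}

In this section we prove Theorem~\ref{thm:basin}. We use the maps $\Phi$ and $F$ attached to the periodic solution $w$ of the ring. On a compact range of heights in $\Sigma$, the map $w$ is bounded and $|H\circ w|$ is bounded below, so Lemma~\ref{lem:lift} applies for all large $|\tau|$.

\subsection{Lifts of orbits}

The sequence $\log n$ accumulates everywhere modulo $L$, and $w$ is injective on $A$. So $\theta(z)\in A$ is uniquely determined by $z\in\Omega_A$. Clearly $\theta\circ f=\theta$.

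Choose a representative of $\theta(z)$ in $\Sigma$. The maps $G$ in the proof of Lemma~\ref{lem:lift} are now invertible on balls of a fixed radius. Hence for large $n$ we can write
\[ f^n(z)=\Phi(\tau_n,\sigma_n),\qquad \tau_n/n\to1,\qquad \sigma_n-\log\tau_n\to\theta(z), \]
and any two such sequences eventually agree. We call this sequence the \emph{lift} of the orbit. By uniqueness it is eventually an orbit of $F$, and $\tau_n$ does not depend on the representative of $\theta(z)$.

\subsection{Local Fatou coordinates}

Fix $\theta_0\in\Sigma$ and replace the variable $\sigma$ by $\vartheta=\sigma-\log\tau$. Put
\[ V(R,\eta)=\{|\tau|>R,\ |\arg\tau|<\eta,\ |\vartheta-\theta_0|<\eta\}. \]
Take $\eta$ small, then $R$ large. By \eqref{eq:F}, an orbit of $F$ starting in $V(R,3\eta)$ stays in $V(R,4\eta)$ and satisfies $\tau_n/n\to1$. Its second coordinate converges uniformly to a holomorphic function
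\[ \vartheta_\infty=\vartheta+O(|\tau|^{-\gamma}). \]
By Rouch\'e's theorem, we may use $(\tau,\vartheta_\infty)\in V(R,2\eta)$ as new coordinates. We write $\theta$ for $\vartheta_\infty$, which agrees with the notation above. Then
\[ F(\tau,\theta)=(\tau+1+a(\tau,\theta),\,\theta),\qquad a=O(|\tau|^{-\gamma}), \]
and Cauchy's estimate gives $\partial_\tau a=O(|\tau|^{-1-\gamma})$ on $V(2R,\eta)$.

Let $S=\{|\arg(\tau-2R)|<\eta\}$ and $D=\{|\theta-\theta_0|<\eta\}$, and view $D$ as a disk in $A$. The set $S\times D$ is invariant under $F$. Its image in $\C^2$ is an open subset of $\Omega_A$, and the lift of every orbit with $\theta(z)\in D$ eventually enters $S\times D$. So $\Omega_A$ is open and non-empty, and $\theta$ is holomorphic on it and has holomorphic sections over $D$.

Write $F^n(\tau,\theta)=(\tau_n(\tau,\theta),\theta)$ on $S\times D$. The product
\[ \partial_\tau\tau_n=\prod_{k<n}\bigl(1+\partial_\tau a(\tau_k,\theta)\bigr) \]
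converges uniformly, to a limit of the form $1+O(|\tau|^{-\gamma})$. Therefore
\[ \psi_0(\tau,\theta)=\lim_{n\to\infty}\bigl(\tau_n(\tau,\theta)-\tau_n(3R,\theta)\bigr) \]
exists and is holomorphic. It satisfies $\psi_0\circ F=\psi_0+1$ and $\partial_\tau\psi_0=1+O(|\tau|^{-\gamma})$. As $S$ is convex, $\psi_0$ is injective in $\tau$. As $\psi_0=\tau+o(\tau)$ uniformly, Rouch\'e's theorem shows that $\psi_0(S\times\{\theta\})$ contains the translate of any given compact set by $n$, for all large $n$ and all $\theta\in D$.

For $z\in\Omega_A$ with $\theta(z)\in D$, use the lift of its orbit to define
\[ \psi_D(z)=\psi_0(\tau_n,\theta(z))-n\qquad(n\text{ large}). \]
This function is holomorphic and satisfies $\psi_D\circ f=\psi_D+1$. If $(\psi_D,\theta)$ takes the same value at $z$ and $z'$, their lifts eventually coincide, and $z=z'$ because $f$ is injective.

\subsection{Gluing}

Let $z,z'$ have the same value of $\theta$, lying in $D$, and let $\tau_n,\tau_n'$ be the first coordinates of their lifts. Since $\partial_\tau\psi_0\to1$ at infinity,
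\[ \psi_D(z)-\psi_D(z')=\lim_{n\to\infty}(\tau_n-\tau'_n). \]
The right-hand side does not involve $D$. So for two of our disks we have $\psi_D-\psi_{D'}=g_{DD'}\circ\theta$, with $g_{DD'}$ holomorphic on $D\cap D'$.

The $g_{DD'}$ form an additive cocycle on the annulus $A$. The first Cousin problem is solvable there, so $g_{DD'}=g_D-g_{D'}$ with $g_D$ holomorphic on $D$. The functions $\psi_D-g_D\circ\theta$ patch together into a function $\psi$ with all the required properties. \qed

\section{Classification of steady orbits}\label{sec:steady}

In this section $Q$ is non-degenerate.

\subsection{Tubes}\label{sub:tubes}

Let $z$ be a trajectory of $Q$ of period $1$, with maximal strip $\Sigma$. We call $z(\Sigma)$ a \emph{tube}, and we put
\[ \Psi(\xi,\rho)=\rho\,z(\xi),\qquad (\xi,\rho)\in(\Sigma/\Z)\times\C^*. \]
This is a local biholomorphism. For $\rho>0$, the point $\Psi(\xi,\rho)$ has period $\rho^{-\nu}$. So by Lemma~\ref{lem:periodic}, $\Psi$ is injective on $(\Sigma/\Z)\times\R_{>0}$. Every periodic point of $Q$ is a positive multiple of a point of a unique tube.

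If $\rho$ is close to $1$ and $\Psi(\xi,\rho)$ has period $1$, then $z(\xi+\rho^\nu)=z(\xi)$, which forces $\rho=1$. Each point of a tube thus has a neighborhood meeting no other tube. In particular, there are at most countably many tubes.

We have $f(\rho z(\xi))/\rho=z(\xi+\rho^\nu)+O(\rho^{\nu+1})$, and both sides are holomorphic at $\rho=0$. By local inversion, for $\Im\xi$ in a compact range and $\rho$ small, $f$ lifts under $\Psi$ to a holomorphic map
\begin{equation}\label{eq:tube}
\hat f(\xi,\rho)=\bigl(\xi+\rho^\nu+O(\rho^{\nu+1}),\ \rho+O(\rho^{\nu+2})\bigr).
\end{equation}
The coefficients of the positive powers of $\rho$ are $1$-periodic holomorphic functions on $\Sigma$. For fixed $Q$, they depend polynomially on the Taylor coefficients of $f$.

\subsection{Proof of Theorem~\ref{thm:steady}}\label{sub:pfSteady}

Let $(z_n)$ be steady with constant $C$, and not fast. The accumulation set $\mathcal K$ of $z_n/|z_n|$ is compact and connected.

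\smallskip\noindent\textit{Rescaling.}
Suppose that $z_{n_k}/r_k\to\zeta$, where $r_k=|z_{n_k}|$. The points $x_j=z_{n_k+j}/r_k$, $j\geq0$, have norm at most $C$ and satisfy $x_{j+1}-x_j=r_k^\nu(Q(x_j)+O(r_k))$. By convergence of Euler's method, $\varphi^t(\zeta)$ exists for all $t\geq0$ and
\begin{equation}\label{eq:rescale}
\varphi^t(\zeta)=\lim_{k\to\infty}z_{n_k+\lfloor t r_k^{-\nu}\rfloor}/r_k.
\end{equation}
Hence for all $\zeta\in\mathcal K$ and $t\geq0$,
\begin{equation}\label{eq:K}
|\varphi^t(\zeta)|\leq C\quad\text{and}\quad \varphi^t(\zeta)/|\varphi^t(\zeta)|\in\mathcal K.
\end{equation}

\smallskip\noindent\textit{Some trajectory stays away from the origin.}
Suppose that there is $T$ such that, for every large $n$, some $m\in(n,n+T|z_n|^{-\nu}]$ satisfies $|z_m|\leq|z_n|/2$. Iterating, we get a sequence $n_0<n_1<\cdots$. Summing a geometric series gives $n_{j+1}\leq n_0+2T|z_{n_j}|^{-\nu}$. Since $|z_n|\leq C|z_{n_j}|$ for $n_j\leq n\leq n_{j+1}$, the orbit would be fast.

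So no such $T$ exists. Letting $T\to\infty$ and using \eqref{eq:rescale}, we find $\zeta\in\mathcal K$ with $|\varphi^t(\zeta)|\geq1/2$ for all $t\geq0$.

\smallskip\noindent\textit{All points of $\mathcal K$ are periodic.}
Let $\mathcal P$ be the set of periodic points of $Q$ in $\mathcal K$. It is open in $\mathcal K$, by \eqref{eq:K} and Lemma~\ref{lem:burst}.

Let $\zeta\in\mathcal K$ have a forward trajectory bounded away from $0$. By Proposition~\ref{prop:Q}, this trajectory accumulates on a periodic one, so $\varphi^t(\zeta)/|\varphi^t(\zeta)|$ accumulates at a point of $\mathcal P$. By openness it belongs to $\mathcal P$ for some $t$, and therefore $\zeta\in\mathcal P$. The previous step now shows that $\mathcal P\neq\emptyset$.

A periodic trajectory through a point of $\mathcal P$ has norm at least $1/C$, as one sees by applying \eqref{eq:K} at a point where its norm is least. This bound passes to limits, so $\mathcal P$ is closed. By connectedness, $\mathcal P=\mathcal K$.

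\smallskip\noindent\textit{Conclusion.}
Each point of $\mathcal K$ is a positive multiple of a point of a tube. By Lemma~\ref{lem:burst}, the tube is locally constant on $\mathcal K$, hence constant, and the parameter $\xi\in\Sigma/\Z$ of the point is a continuous function on $\mathcal K$. Its range is compact, connected, and invariant under real translations by \eqref{eq:K}. So it has the form $\{\Im\xi\in J\}$, which is the first assertion.

The map $(\xi,\arg\rho)\mapsto\Psi/|\Psi|$ is a local diffeomorphism to the unit sphere. It is injective on $\{\Im\xi\in J,\ \arg\rho=0\}$, hence on a neighborhood of this compact set. For large $n$ we can therefore write
\begin{equation}\label{eq:tubeLift}
z_n=\Psi(\xi_n,\rho_n),\qquad (\xi_{n+1},\rho_{n+1})=\hat f(\xi_n,\rho_n),
\end{equation}
with $\operatorname{dist}(\Im\xi_n,J)\to0$, $\rho_n\to0$ and $\arg\rho_n\to0$. By \eqref{eq:tube}, the increments of $|\rho_n|^{-\nu-1}$ are bounded. This gives $|z_n|\geq c\,n^{-1/(\nu+1)}$. \qed

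\section{Generic germs}\label{sec:generic}

\subsection{An obstruction to the dilation type}\label{sub:genDil}

Suppose that $Q=(Q_1,Q_2)$ is non-degenerate and that $H=\ell_1\cdots\ell_{\nu+2}$ is a product of pairwise non-proportional linear forms. In linear coordinates $(x,y)$ in which $\{\ell_j=0\}=\{y=0\}$, the \emph{director} of this line is
\[ \delta_j=\frac1\nu\Bigl(\frac{\partial_yQ_2(1,0)}{Q_1(1,0)}-1\Bigr). \]
It is non-zero because $\ell_j$ is a simple factor of $H$. Setting $u=y/x$ and expanding in partial fractions, we get
\[ \omega:=\frac{Q_2\,dx-Q_1\,dy}{H}=\frac{dx}{x}-\frac{Q_1(1,u)}{H(1,u)}\,du=\sum_jb_j\frac{d\ell_j}{\ell_j},\qquad b_j=-\frac1{\nu\delta_j},\qquad\sum_jb_j=1. \]
Conversely, any such $\ell_j$ and any non-zero $b_j$ with sum $1$ determine a non-degenerate $Q$ through this formula. So the numbers $\Re b_j$ are linearly independent over $\mathbb Q$ for almost every $Q$.

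\begin{lem}\label{lem:noRing}
If the $\Re b_j$ are linearly independent over $\mathbb Q$, then $Q$ has no ring.
\end{lem}

\begin{proof}
We have $\omega(Y)=1/\nu$. Integrating $\omega$ along a trajectory of $Y$ of period $L$ gives $L/\nu=2\pi i\sum m_jb_j$, with $m_j\in\Z$. Taking imaginary parts shows that all the $m_j$ vanish. This contradicts $L>0$.
\end{proof}

\subsection{An obstruction to the translation type}

Let $Q$ be non-degenerate and fix a tube $z(\Sigma)$. We use the following theorem of Stolzenberg \cite{S}. Let $\Gamma\subset\C^n$ be a smooth closed curve, with polynomially convex hull $\hat\Gamma$. Then either $\hat\Gamma=\Gamma$ and polynomials are dense in $C(\Gamma)$, or $\hat\Gamma\smallsetminus\Gamma$ is a non-empty analytic subset of $\C^n\smallsetminus\Gamma$ of pure dimension one.

\begin{lem}\label{lem:moment}
There is a homogeneous polynomial $P$ of degree at least $\nu+1$ with $\int_0^1P(z(t))\,dt\neq0$.
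\end{lem}

\begin{proof}
Otherwise, the non-zero measure $H(z(t))\,dt$ on $\Gamma=z(\R)$ annihilates all polynomials. So $W=\hat\Gamma\smallsetminus\Gamma$ is a bounded analytic curve in $\C^2\smallsetminus\Gamma$. It cannot be compact, so it accumulates at a point of $\Gamma$, which we may take to be $z(0)$.

For small real $t$, the map $\varphi^t$ is holomorphic on a ball containing $\hat\Gamma$. It is thus a uniform limit of polynomial maps on $\hat\Gamma$, and as it preserves $\Gamma$, it maps $\hat\Gamma$ into itself. So the forward trajectories of the points of $W$ are uniformly bounded.

By Lemma~\ref{lem:burst}, the local holomorphic coordinate $\rho$ is real on $W$ near $z(0)$, hence constant on each local branch. So for some $\rho>0$, the curve $W$ contains $\rho\,z(\xi)$ for all $\xi$ in an open subset of a component $\Sigma'$ of $\Sigma\smallsetminus\R$. The set $\rho\,z(\Sigma')$ avoids $\Gamma$, by the injectivity of $\Psi$. By analytic continuation it is contained in $W$. This contradicts Lemma~\ref{lem:periodic}, since $W$ is bounded.
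\end{proof}

\begin{prop}\label{prop:beta}
There is a non-constant polynomial $\beta$ in the Taylor coefficients of $f$ of degree at least $\nu+2$ such that $\beta(f)$ is real whenever $f$ has an orbit of translation type along the given tube.
\end{prop}

\begin{proof}
We average the map $\hat f$ of \eqref{eq:tube}. Put $I_1=\rho$. Suppose that, for some $k\geq2$,
\[ I_{k-1}\circ\hat f-I_{k-1}=\sum_{2\leq j<k}\beta_j\rho^{\nu+j}+h_k(\xi)\rho^{\nu+k}+O(\rho^{\nu+k+1}), \]
with constants $\beta_j$ and a $1$-periodic function $h_k$. Put $\beta_k=\int_0^1h_k$ and
\[ I_k=I_{k-1}+\rho^k\int_0^\xi(\beta_k-h_k). \]
This function is $1$-periodic in $\xi$, and \eqref{eq:tube} gives
\[ I_k\circ\hat f-I_k=\sum_{2\leq j\leq k}\beta_j\rho^{\nu+j}+O(\rho^{\nu+k+1}). \]
This defines all the $\beta_k$. They are polynomials in the Taylor coefficients of $f$, and they vanish for $f=\varphi^1$.

Let $P$ be given by Lemma~\ref{lem:moment}, and write its degree as $\nu+k-1$. For $f=(1+P)\,\varphi^1$ we have
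\[ \hat f(\xi,\rho)=\bigl(\xi+\rho^\nu,\ \rho+\rho^{\nu+k}P(z(\xi))\bigr), \]
so $\beta_k\neq0$ for this germ. Now let $k$ be the least index for which the polynomial $\beta_k$ is not identically zero, and put $\beta=\beta_k$. It is non-constant.

Consider an orbit lifted as in \eqref{eq:tubeLift}, and assume that $\beta(f)\neq0$. Summing the increments of $I_k$ from $n$ to infinity gives
\[ -\rho_n(1+o(1))=\sum_{m\geq n}\beta(f)\,\rho_m^{\nu+k}(1+o(1)). \]
Since $\arg\rho_m\to0$, comparing arguments shows that $\beta(f)$ is a negative real number.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

Take the polynomials of Proposition~\ref{prop:beta}, one for each tube. If none is real at $f$, then type (iii) does not occur. Type (ii) is excluded by Lemma~\ref{lem:noRing}. By Theorems~\ref{thm:fast} and~\ref{thm:steady}, steady orbits are therefore fast, and fast orbits are tangential.

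Conversely, the limit direction of a tangential orbit is a characteristic line \cite{H1}. Let $x$ be a linear form that does not vanish on it. Since $Q$ is non-degenerate, $x(z_{n+1})^{-\nu}-x(z_n)^{-\nu}$ has a non-zero limit. So the orbit is fast, hence steady. \qed

\section{Examples}\label{sec:examples}

\subsection{Infinitely many basins}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Consider the non-degenerate quadratic vector field
\[
\begin{aligned}
Q_1&=-\Bigl(\frac\pi2+i\log2\Bigr)x^2+\Bigl(\frac{3\pi}4-\frac i2\log2\Bigr)xy,\\
Q_2&=\Bigl(\frac{3\pi}2-i\log2\Bigr)xy-\Bigl(\frac{5\pi}4+\frac i2\log2\Bigr)y^2.
\end{aligned}
\]
Kachkachi \cite[Sections 1.5 and 2]{K} proves that its affine structure has attracting closed geodesics in infinitely many homotopy classes of the thrice-punctured sphere. They are the periodic orbits of a family of piecewise affine return maps of slope $1/16$.

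By Section~\ref{sub:affine}, each of these geodesics comes from a ring. The closed geodesics of a single ring are freely homotopic, so there are infinitely many rings. Theorem~\ref{thm:basin} applies to each of them.
\end{proof}

\begin{rem}
The three directors of this vector field have negative real part. So these basins come neither from Hakim's criterion nor from a line with purely imaginary director.
\end{rem}

\subsection{Sharpness of the classification}

\begin{ex}
The translation type occurs. Take $Q=(y^2,x^2)$, for which $H=x^3-y^3$ is a first integral. The solution of $Q$ on the cubic $\{H=1\}$ is given by elliptic functions. Restrict it to a line parallel to a period and avoiding the poles, and rescale. This gives a trajectory $z$ of period $1$, on which $H$ is a constant $c\neq0$.

The germ $f=(1-H/c)\,\varphi^1$ maps $\rho\,z(\xi)$ to $(\rho-\rho^4)\,z(\xi+\rho)$. For small $\rho>0$ and real $\xi$, the orbit is steady and $|z_n|$ is comparable to $n^{-1/3}$.
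\end{ex}

\begin{ex}
Theorem~\ref{thm:fast} fails in dimension three. For real $a,b$, the time-one map of the vector field
\[ \bigl(-x_1^2,\ (ia-1)x_1x_2,\ (ib-1)x_1x_3\bigr) \]
has the fast orbit $z_n=n^{-1}(1,n^{ia},n^{ib})$. If $a/b$ is irrational, then $nz_n$ accumulates on a two-dimensional torus.
\end{ex}

\end{document}
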